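\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{amsrefs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\At}{\mathrm{At}}
\newcommand{\qSet}{\mathbf{qSet}}
\newcommand{\qPar}{\mathbf{qPar}}
\newcommand{\Mstar}[1]{\mathbf{M}^*_{#1}}
\newcommand{\atomof}{\propto}
\newcommand{\rankone}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{A short proof of the duality for quantum sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kornell proved that quantum sets and partial functions are monoidally dual to hereditarily atomic von Neumann algebras and normal $*$-homomorphisms, with functions corresponding to unital homomorphisms. We give a short proof of this theorem. For a partial function $F$, each diagonal component of $F^\dagger \circ F$ is a finite-dimensional $*$-algebra, so it has a unit $\sum_i v_i^\dagger w_i$. The homomorphism dual to $F$ is $b \mapsto \sum_i v_i^\dagger b w_i$. It is characterized by two conditions that pass directly to composites and products. No dilations, Hilbert modules or orthonormal bases are needed.
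\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the theorem that places quantum sets within noncommutative mathematics \cite{Kornell20}*{Theorem 7.4}. A quantum set $\X$ is given by a set of nonzero finite-dimensional Hilbert spaces, and it has a von Neumann algebra $\ell^\infty(\X)$. A partial function from $\X$ to $\Y$ is a matrix $F$ of operator subspaces that satisfies $F \circ F^\dagger \leq I_\Y$. The theorem matches these partial functions with the normal $*$-homomorphisms $\ell^\infty(\Y) \to \ell^\infty(\X)$, compatibly with composition and with tensor products, and it identifies the von Neumann algebras that occur. We prove all of this again, as Theorem \ref{duality}, by a shorter route.

The idea is visible for ordinary sets. To check that a relation is the graph of a given partial function, it is enough to check that it is contained in that graph, and that it is defined wherever the partial function is. For a homomorphism $\phi$, these two conditions become
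\begin{equation*}
v\,\phi(b) = b\,v \quad \text{for all } v \in F \text{ and all } b, \qquad\qquad \phi(1)\, I_\X \leq F^\dagger \circ F.
\end{equation*}
We take them as the definition of the homomorphism dual to $F$. The second condition writes each block of $\phi(1)$ as a finite sum $\sum_i v_i^\dagger w_i$, and the first then forces the same block of $\phi(b)$ to be $\sum_i v_i^\dagger b w_i$. Such a sum is always available, because finite-dimensional $*$-algebras of operators have units. After this, each compatibility in the theorem is a check of the two conditions.

\subsection{connection to earlier work}

Binary relations between quantum sets are a form of Weaver's quantum relations \cite{Weaver12}. I know of three proofs that those satisfying $F \circ F^\dagger \leq I$, or the functions among them, correspond to homomorphisms. Each begins by regarding $vw^\dagger$ as an inner product on $F$.

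The proof in \cite{Kornell20} uses orthonormal bases for this inner product to pass to a third kind of morphism, the partial fission, which is an equivalence class of families of coisometries. Composition and tensor products are defined for fissions, and each is compared with its counterparts for relations and for homomorphisms; see sections 6 and 7 and appendix A there. Kornell's earlier proof \cite{Kornell11} treats unital homomorphisms between arbitrary von Neumann algebras. It uses Dixmier's dilation theorem in one direction. In the other, it uses a maximal orthogonal family of partial isometries, following Paschke \cite{Paschke73}, and it then compares the dilations that arise from different families. Daws \cite{Daws26}*{section 3} includes nonunital homomorphisms, and draws on the theory of self-dual Hilbert modules through \cite{Rieffel74}*{Proposition 6.12} and \cite{SinhaGoswami07}*{Theorem 4.2.7}. The correspondences in \cite{Kornell11} and \cite{Daws26} hold beyond quantum sets, and we do not recover that generality.

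Our proof does not use this inner product, so there is no basis or dilation to construct, and none to compare with another. It does keep several ideas from earlier work. The recovery of $F$ as a space of intertwiners, and the device of commuting $vw^\dagger$ past $b$, are from \cite{Kornell11} and \cite{Kornell20}. The formula $\sum_i v_i^\dagger b w_i$ is a nonorthogonal version of the usual formula for a normal endomorphism of a type I factor \cite{Arveson89}, and the pairs $(v_i^\dagger, w_i)$ play the part of a quasi-basis \cite{Watatani90}. The intertwiners in the proof of Proposition \ref{bijection} come from the textbook argument with matrix units. What I have not seen elsewhere is the construction of the functor from the unit of $F^\dagger \circ F$, and the use of the two conditions above to establish its properties.

\subsection{summary of contents}

Section \ref{sets} recalls the definitions. Section \ref{objects} treats the objects of the duality, by standard arguments that are included for completeness. Section \ref{morphisms} treats the morphisms, and section \ref{functoriality} treats composition and the monoidal structure. No result of the papers above is used in a proof.

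\subsection{notation and terminology}

Bounded operators from $H$ to $K$ form the space $L(H,K)$, and $L(H) = L(H,H)$. The adjoint of $v$ is $v^\dagger$, and $\leq$ denotes inclusion of subspaces. For spaces of operators $V$ and $W$, the expressions $WV$ and $V \otimes W$ denote the linear spans of the products $wv$ and of the tensors $v \otimes w$, with no closure taken. A $*$-homomorphism need not be unital, and it is normal if it is ultraweakly continuous. A von Neumann subalgebra is any ultraweakly closed $*$-subalgebra.

Besides elementary C*-algebra theory, we use the following textbook facts about a von Neumann algebra $A$ \cite{Takesaki79}. A nonzero projection $p \in A$ is minimal iff $pAp = \CC p$. Isomorphisms of von Neumann algebras are normal. Finally:
\begin{enumerate}
\item[(N)] A normal $*$-homomorphism $\rho\colon A \to L(K)$ has ultraweakly closed image, and its kernel is $(1-z)A$ for a central projection $z$. Hence $zA \cong \rho(A)$.
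\end{enumerate}

\section{Quantum sets and partial functions}\label{sets}

The definitions in this section are those of \cite{Kornell20}.

\begin{definition}
A \emph{quantum set} $\X$ is specified by a set $\At(\X)$ of nonzero finite-dimensional Hilbert spaces, its \emph{atoms}. The notation $X \atomof \X$ means $X \in \At(\X)$. The atoms of the \emph{Cartesian product} $\X \times \Y$ are the spaces $X \otimes Y$, one for each $X \atomof \X$ and $Y \atomof \Y$. The quantum set $\mathbf 1$ has the single atom $\CC$.
\end{definition}

Let $\ell^2(\X)$ be the Hilbert space direct sum of the atoms of $\X$, and let $1_X$ be the projection onto the atom $X$. The bounded block-diagonal operators on $\ell^2(\X)$ form the von Neumann algebra $\ell^\infty(\X) = \bigoplus_{X \atomof \X} L(X)$. We identify $\ell^2(\X \times \Y)$ with $\ell^2(\X) \otimes \ell^2(\Y)$ by distributivity. Then
\begin{equation}\label{tensor}
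\ell^\infty(\X \times \Y) = \ell^\infty(\X) \mathbin{\overline\otimes} \ell^\infty(\Y),
\end{equation}
where $\overline\otimes$ is the spatial tensor product, since each side is the ultraweakly closed span of the blocks $L(X \otimes Y) = L(X) \otimes L(Y)$.

\begin{definition}
A \emph{binary relation} $R$ from $\X$ to $\Y$ is a choice of subspaces $R(X,Y) \leq L(X,Y)$, for $X \atomof \X$ and $Y \atomof \Y$.
\end{definition}

We extend operators between atoms by zero, and we identify $R$ with the \emph{algebraic} sum $\sum_{X,Y} R(X,Y) \leq L(\ell^2(\X), \ell^2(\Y))$. Thus, $R(X,Y) = 1_Y R\, 1_X$. In this notation, relations are ordered by inclusion, and the operations of \cite{Kornell20}*{section 3} are
\begin{equation*}
S \circ R = SR, \qquad R^\dagger = \{r^\dagger \mid r \in R\}, \qquad R_1 \times R_2 = R_1 \otimes R_2.
\end{equation*}
The identity relation is $I_\X = \mathrm{span}\{1_X \mid X \atomof \X\}$. Its elements are central in $\ell^\infty(\X)$, and $I_\Y R = R = R I_\X$.

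\begin{definition}
A binary relation $F$ from $\X$ to $\Y$ is a \emph{partial function} if $FF^\dagger \leq I_\Y$. It is a \emph{function} if, in addition, $I_\X \leq F^\dagger F$.
\end{definition}

Each of these inequalities is preserved by composition and by Cartesian products. We obtain symmetric monoidal categories $\qPar$ and $\qSet$, whose morphisms are the partial functions and the functions, respectively. Their associators, unitors and braidings are the relations $uI$, where $u$ is the corresponding unitary between tensor products of the Hilbert spaces $\ell^2(\X)$, and $I$ is the identity relation on the domain.

\section{Hereditarily atomic von Neumann algebras}\label{objects}

\begin{definition}
A von Neumann algebra is \emph{atomic} if each of its nonzero projections dominates a minimal projection, and \emph{hereditarily atomic} if all of its von Neumann subalgebras are atomic. Hereditarily atomic von Neumann algebras form a category $\Mstar0$ with the normal $*$-homomorphisms, and a category $\Mstar1$ with the unital ones.
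\end{definition}

The following is part of \cite{Kornell20}*{Proposition 5.4}; see also \cite{Westerbaan19}*{3.4.4}. Both directions follow from (N), without the classification of factors into types.

\begin{proposition}\label{atomic}
Up to isomorphism, the hereditarily atomic von Neumann algebras are exactly the algebras $\ell^\infty(\X)$.
\end{proposition}

\begin{proof}
Let $p$ be a nonzero projection in a von Neumann subalgebra $B$ of $\ell^\infty(\X)$, and choose $X \atomof \X$ with $p 1_X \neq 0$. Applying (N) to $b \mapsto b 1_X$, we find a central projection $z$ of $B$ such that $zB$ is finite-dimensional and $zp \neq 0$. A minimal projection of $zB$ below $zp$ is a minimal projection of $B$ below $p$. Thus, $\ell^\infty(\X)$ is hereditarily atomic.

Conversely, let $A \subseteq L(H)$ be hereditarily atomic, and let $p \in A$ be a minimal projection. Choose a unit vector $\xi \in pH$, and restrict $A$ to $K = \overline{A\xi}$. Since $pA\xi = pAp\xi = \CC \xi$, the projection $p$ restricts to $\rankone{\xi}{\xi}$, so $apc^\dagger$ restricts to $\rankone{a\xi}{c\xi}$ for all $a, c \in A$. These operators span an ultraweakly dense subspace of $L(K)$. By (N), there is a central projection $z$ with $zA \cong L(K)$ and $zp \neq 0$. Hence $z$ is a minimal central projection, $p \leq z$, and $K \leq zH$.

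The space $K$ is finite-dimensional. Otherwise, $L(K)$ would have a corner isomorphic to $L(L^2[0,1])$, and so $A$ would have a von Neumann subalgebra isomorphic to $L^\infty[0,1]$, which has no minimal projections.

The distinct projections $z$ obtained in this way are orthogonal. Their sum dominates every minimal projection, so it is $1$, because $A$ is atomic. Taking one space $K$ for each $z$ as the atoms of $\X$, we have $A \cong \bigoplus_z zA \cong \ell^\infty(\X)$.
\end{proof}

By Proposition \ref{atomic} and equation \eqref{tensor}, the spatial tensor product restricts to a symmetric monoidal structure on $\Mstar0$ and on $\Mstar1$, with unit $L(\CC) = \ell^\infty(\mathbf 1)$.

\section{The homomorphism of a partial function}\label{morphisms}

\begin{lemma}\label{unit}
Let $F$ be a partial function from $\X$ to $\Y$. There is exactly one normal $*$-homomorphism $\phi\colon \ell^\infty(\Y) \to \ell^\infty(\X)$ such that
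\begin{enumerate}[\upshape(i)]
\item $v \phi(b) = b v$ for all $v \in F$ and $b \in \ell^\infty(\Y)$, and
\item $\phi(1) I_\X \leq F^\dagger F$.
\end{enumerate}
For each $X \atomof \X$, the space $1_X F^\dagger F 1_X$ is a $*$-algebra with a unit. If this unit is written as $\sum_{i=1}^n v_i^\dagger w_i$, with $v_i, w_i \in F1_X$, then
\begin{equation}\label{formula}
\phi(b) 1_X = \sum_{i=1}^n v_i^\dagger b w_i.
\end{equation}
The homomorphism $\phi$ is unital iff $F$ is a function.
\end{lemma}

\begin{proof}
Fix $X \atomof \X$, and let $V = F 1_X$. Since $VV^\dagger \leq I_\Y$, the self-adjoint space $V^\dagger V \leq L(X)$ is closed under multiplication. It is therefore a finite-dimensional C*-algebra, possibly zero, and its unit is a projection $p = \sum_i v_i^\dagger w_i$. Each $v \in V$ satisfies $vp = v$, because $(v - vp)^\dagger (v - vp) = (1-p) v^\dagger v (1-p) = 0$.

\emph{Uniqueness.} If $\phi$ satisfies (i) and (ii), then $\phi(1)1_X$ is a right unit for $V^\dagger V$ by (i), and it belongs to $V^\dagger V$ by (ii), so it equals $p$. Thus, $\phi(b)1_X = p\,\phi(b) = \sum_i v_i^\dagger b w_i$, by (i).

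\emph{Existence.} Define $\phi_X\colon \ell^\infty(\Y) \to L(X)$ by $\phi_X(b) = \sum_i v_i^\dagger b w_i$. The sum is finite, so $\phi_X$ is ultraweakly continuous. For $v \in V$, the operators $v v_i^\dagger \in I_\Y$ commute with $b$, so
\begin{equation*}
v \phi_X(b) = b v p = b v.
\end{equation*}
Applying this identity to $w_i$ and to $v_i$, we obtain
\begin{gather*}
\phi_X(c) \phi_X(b) = \sum_i v_i^\dagger c w_i \phi_X(b) = \sum_i v_i^\dagger c b w_i = \phi_X(cb), \\
\phi_X(b)^\dagger = \sum_i w_i^\dagger b^\dagger v_i = \sum_i w_i^\dagger v_i \phi_X(b^\dagger) = p^\dagger \phi_X(b^\dagger) = \phi_X(b^\dagger).
\end{gather*}
The last step uses $p^\dagger = p = \phi_X(1)$. Thus, each $\phi_X$ is a normal $*$-homomorphism, and their direct sum $\phi$ is a normal $*$-homomorphism that satisfies (i) and (ii).

Finally, $F$ is a function iff $1_X \in V^\dagger V$ for every $X$, that is, iff $p = 1_X$ for every $X$. This says that $\phi(1) = 1$.
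\end{proof}

\begin{definition}
We write $F^\star$ for the homomorphism $\phi$ of Lemma \ref{unit}.
\end{definition}

This agrees with the homomorphism $F^\star$ of \cite{Kornell20}*{Definition 7.3}. The $X$-block of that homomorphism is $b \mapsto \sum_i v_i^\dagger b v_i$, where the $v_i \in F(X,Y_i)$ form a basis of $F1_X$ with $v_i v_j^\dagger = \delta_{ij} 1_{Y_i}$. For such a basis, $\sum_i v_i^\dagger v_i$ is the unit of $1_X F^\dagger F 1_X$, so this is an instance of \eqref{formula}.

\begin{proposition}\label{bijection}
The map $F \mapsto F^\star$ is a bijection from the partial functions $\X \to \Y$ to the normal $*$-homomorphisms $\ell^\infty(\Y) \to \ell^\infty(\X)$. Its inverse takes $\phi$ to the relation
\begin{equation*}
G_\phi(X,Y) = \{v \in L(X,Y) \mid v \phi(b) = b v \text{ for all } b \in \ell^\infty(\Y)\}.
\end{equation*}
\end{proposition}

\begin{proof}
\emph{The relation $G_\phi$ is a partial function.} Let $v \in G_\phi(X,Y)$ and $w \in G_\phi(X',Y')$. Then $b v w^\dagger = v \phi(b) w^\dagger = v w^\dagger b$ for all $b \in \ell^\infty(\Y)$. So $vw^\dagger$ is zero if $Y \neq Y'$, and is a multiple of $1_Y$ if $Y = Y'$.

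\emph{If $\phi = F^\star$, then $G_\phi = F$.} Write $G = G_\phi$. By (i), $F \leq G$. By (ii),
\begin{equation*}
G = G \phi(1) I_\X \leq G F^\dagger F \leq G G^\dagger F \leq I_\Y F = F.
\end{equation*}

\emph{If $F = G_\phi$, then $F^\star = \phi$.} Write $q = F^\star(1)$. Substituting $b w_i = w_i \phi(b)$ into the formula \eqref{formula} for $F^\star$ gives $F^\star(b) = q \phi(b)$. It remains to show that $q\phi(b) x = \phi(b) x$ for each vector $x$ in an atom $X \atomof \X$. By normality, we may assume that $b = \rankone{y}{y'}$, with $y$ and $y'$ in an atom $Y \atomof \Y$. Define $s \in L(Y,X)$ by
\begin{equation*}
s \eta = \phi(\rankone{\eta}{y'})\, x \qquad (\eta \in Y).
\end{equation*}
Then $\phi(c) s = s c$ for all $c \in \ell^\infty(\Y)$, so $s^\dagger \in F$. Condition (i) for $F^\star$ gives $s^\dagger q = s^\dagger$, that is, $qs = s$. Since $\phi(b) x = s y$, we are done.
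\end{proof}

\section{Functoriality}\label{functoriality}

\begin{proposition}\label{operations}
Let $F\colon \X \to \Y$, $G\colon \Y \to \Z$, $F_1\colon \X_1 \to \Y_1$ and $F_2 \colon \X_2 \to \Y_2$ be partial functions. Let $u\colon \ell^2(\X) \to \ell^2(\Y)$ be a unitary that maps each atom onto an atom. Then:
\begin{enumerate}[\upshape(1)]
\item $(G \circ F)^\star = F^\star \circ G^\star$;
\item $(F_1 \times F_2)^\star = F_1^\star \otimes F_2^\star$, under the identification \eqref{tensor};
\item $uI_\X$ is a function, and $(uI_\X)^\star(b) = u^\dagger b u$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, we check that the right side satisfies conditions (i) and (ii) of Lemma \ref{unit}.

(1) For $v \in F$, $w \in G$ and $c \in \ell^\infty(\Z)$, we have $wv F^\star(G^\star(c)) = w G^\star(c) v = c w v$. By \eqref{formula},
\begin{equation*}
F^\star(G^\star(1)) I_\X \leq F^\dagger G^\star(1) F = F^\dagger G^\star(1) I_\Y F \leq F^\dagger G^\dagger G F.
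\end{equation*}

(2) For $v_1 \in F_1$ and $v_2 \in F_2$, the equation $(v_1 \otimes v_2)\,(F_1^\star \otimes F_2^\star)(b) = b\,(v_1 \otimes v_2)$ holds when $b$ is an elementary tensor, and hence for all $b$, by normality. Also,
\begin{equation*}
F_1^\star(1) I_{\X_1} \otimes F_2^\star(1) I_{\X_2} \leq F_1^\dagger F_1 \otimes F_2^\dagger F_2 = (F_1 \times F_2)^\dagger (F_1 \times F_2).
\end{equation*}

(3) We have $(uI_\X)(uI_\X)^\dagger = u I_\X u^\dagger = I_\Y$ and $(uI_\X)^\dagger (uI_\X) = I_\X$. So $uI_\X$ is a function, and (ii) holds. For $t \in I_\X$, the operator $utu^\dagger \in I_\Y$ commutes with $b$, so $ut\,(u^\dagger b u) = b\,ut$.
\end{proof}

\begin{theorem}[\cite{Kornell20}*{Theorem 7.4}]\label{duality}
The assignments $\X \mapsto \ell^\infty(\X)$ and $F \mapsto F^\star$ define a contravariant functor from $\qPar$ to $\Mstar0$ that is full, faithful and essentially surjective. It is strong symmetric monoidal, taking Cartesian products to spatial tensor products. Its restriction to $\qSet$ is a contravariant functor to $\Mstar1$ with the same properties.
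\end{theorem}

\begin{proof}
By Proposition \ref{atomic}, the objects $\ell^\infty(\X)$ lie in $\Mstar0$ and exhaust it up to isomorphism. The assignment $F \mapsto F^\star$ preserves composition by Proposition \ref{operations}(1), and identities by Proposition \ref{operations}(3) with $u = 1$. It is full and faithful by Proposition \ref{bijection}.

The monoidal structure maps are the identification \eqref{tensor} and the equality $\ell^\infty(\mathbf 1) = L(\CC)$. The former is natural by Proposition \ref{operations}(2). By Proposition \ref{operations}(3), the functor takes each associator, unitor and braiding $uI$ to the map $b \mapsto u^\dagger b u$. This map is the inverse of the corresponding associator, unitor or braiding of the spatial tensor product, which is $a \mapsto u a u^\dagger$. These are the coherence conditions for a contravariant strong symmetric monoidal functor.

By Lemma \ref{unit}, $F$ is a function iff $F^\star$ is unital. The isomorphisms used above are all unital, so everything restricts to $\qSet$ and $\Mstar1$.
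\end{proof}

\begin{bibdiv}
\begin{biblist}

\bib{Arveson89}{article}{
author={Arveson, W.},
title={Continuous analogues of Fock space},
journal={Mem. Amer. Math. Soc.},
volume={80},
date={1989},
number={409},
}

\bib{Daws26}{article}{
author={Daws, M.},
title={Quantum relations in the general setting: composition and adjacency operators},
date={2026},
note={arXiv:2602.18361},
}

\bib{Kornell11}{article}{
author={Kornell, A.},
title={Quantum functions},
date={2011},
note={arXiv:1101.1694},
}

\bib{Kornell20}{article}{
author={Kornell, A.},
title={Quantum sets},
journal={J. Math. Phys.},
volume={61},
date={2020},
pages={102202},
note={arXiv:1804.00581},
}

\bib{Paschke73}{article}{
author={Paschke, W. L.},
title={Inner product modules over $B^*$-algebras},
journal={Trans. Amer. Math. Soc.},
volume={182},
date={1973},
pages={443--468},
}

\bib{Rieffel74}{article}{
author={Rieffel, M. A.},
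title={Morita equivalence for $C^*$-algebras and $W^*$-algebras},
journal={J. Pure Appl. Algebra},
volume={5},
date={1974},
pages={51--96},
}

\bib{SinhaGoswami07}{book}{
author={Sinha, K. B.},
author={Goswami, D.},
title={Quantum stochastic processes and noncommutative geometry},
publisher={Cambridge University Press},
date={2007},
}

\bib{Takesaki79}{book}{
author={Takesaki, M.},
title={Theory of operator algebras I},
publisher={Springer},
date={1979},
}

\bib{Watatani90}{article}{
author={Watatani, Y.},
title={Index for $C^*$-subalgebras},
journal={Mem. Amer. Math. Soc.},
volume={83},
date={1990},
number={424},
}

\bib{Weaver12}{article}{
author={Weaver, N.},
title={Quantum relations},
journal={Mem. Amer. Math. Soc.},
volume={215},
date={2012},
number={1010},
note={arXiv:1005.0354},
}

\bib{Westerbaan19}{article}{
author={Westerbaan, A. A.},
title={The category of von Neumann algebras},
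date={2019},
note={Ph.D. thesis, Radboud University, arXiv:1804.02203},
}

\end{biblist}
\end{bibdiv}

\end{document}
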